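\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bp}{\bar p}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Inference for density-dependent McKean--Vlasov diffusions\\ from one snapshot out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

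\begin{document}
\maketitle

\begin{abstract}
We estimate the density-dependent drift coefficient \(\Xi\) of a McKean--Vlasov diffusion from \(n\) independent particles observed at one fixed time \(T>0\), when the initial law is unknown. Earlier guarantees require stationarity or \(T\gtrsim\log n\), and at a fixed time the coefficient is not identifiable without prior information. We show that, for an analytic potential, it is enough to know \(\Xi\) on one interval of density values, however short. Under a transversality condition on the observed density, the snapshot then determines \(\Xi\), with H\"older stability and polynomial rates. If the unknown \(\beta\)-H\"older part of \(\Xi\) lies in a window of regular values of that density, the minimax \(L^2\)-rate is exactly \(n^{-\beta/(2\beta+3)}\), for every \(T>0\) and in every dimension. This is the rate of the stationary experiment. The proofs combine Gevrey regularity in time of the level sets of the density with a Carleman estimate on time windows of logarithmic length.

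\medskip
\noindent\textbf{Keywords:} McKean--Vlasov SDEs, snapshot data, unknown initial law, minimax rates, Carleman estimates.\\
\noindent\textbf{MSC 2020:} 62G05, 62G20, 35R30, 35Q84, 60J60.
\end{abstract}

\section{Introduction}

A population of diffusing particles is photographed once. Nothing is known about how it started, and it need not be close to equilibrium. Can the response of the particles to crowding be read off this single picture, and how accurately?

We study this question for the equation
\begin{equation}\label{eq:sde}
 \dd X_t=-\Xi(p_t(X_t))\nabla V(X_t)\,\dd t+\sqrt2\,\dd W_t
\end{equation}
in \(\R^d\). Here \(p_t\) is the density of \(X_t\), the potential \(V\) is known, and \(\Xi\) is to be estimated from \(n\) independent copies of \(X_T\). With \(f(r)=r\Xi(r)\), the densities solve
\begin{equation}\label{eq:fp}
 \partial_tp=\Delta p+\nabla\cdot\big(f(p)\nabla V\big).
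\end{equation}

\citet{BM} treated the stationary experiment. They obtained the rate \(n^{-\beta/(2\beta+3)}\) for \(\beta\)-H\"older coefficients, up to logarithmic factors, and transferred it to times \(T\gtrsim\log n\) under exponential ergodicity. Their analysis rests on an explicit formula for the invariant density.

At a fixed time there is no such formula. The left-hand side of \eqref{eq:fp} is unobserved and is not small. It depends on the initial law, an infinite-dimensional nuisance parameter whose recovery is a backward heat problem. Two different coefficients can even produce the same snapshot (Proposition~\ref{prop:nogo}). One might therefore expect logarithmic rates at best. We prove the following.

\begin{enumerate}
\item \emph{Identifiability at any time.} Let \(V\) be analytic with \(\Delta V>0\), and let \(p_T\) have only nondegenerate critical points. If \(\Xi\) is known on some subinterval of the range of \(p_T\), then \(p_T\) determines \(\Xi\) on the whole range, whatever the initial law (Theorem~\ref{thm:ident}). The recovery is H\"older stable and yields polynomial rates (Theorems~\ref{thm:holder} and~\ref{thm:upper}).

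\item \emph{A sharp stability estimate.} Suppose that \(\Xi\) equals a known analytic function at low densities, differs from it by an unknown constant at high densities, and is an arbitrary \(\beta\)-H\"older function in a window between the two. If the window consists of regular, transversal values of \(p_T\), then (Theorem~\ref{thm:sharp})
\[
 \norm{\Xi_1-\Xi_2}_{L^2}\le C\,\norm{p^1_T-p^2_T}_{L^2}^{\beta/(\beta+1)} .
\]

\item \emph{The exact minimax rate.} Over that class, for every \(T>0\), \(d\ge1\) and \(\beta>1\),
\[
 \inf_{\widehat\Xi_n}\ \sup_{\Xi,\ \text{initial law}}\ \E\norm{\widehat\Xi_n-\Xi}_{L^2}^2\asymp n^{-2\beta/(2\beta+3)}
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Neither the distance from equilibrium nor ignorance of the initial law costs even a logarithm. No ergodicity or smallness condition is imposed.
\end{enumerate}

Since \(\Xi\) is only H\"older continuous, \(p\) has limited smoothness in time. Its level sets are much smoother: in coordinates that follow them, the rough function \(f\) no longer depends on time, and the equation becomes analytic in the unknown. This regularity turns one snapshot into information about a short time interval around \(T\), at the density levels where \(\Xi\) is known. A Carleman estimate then carries the information to the neighbouring levels.

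Section~\ref{sec:lit} places the results in the literature, and Section~\ref{sec:model} sets up the model and the estimator. Section~\ref{sec:coord} introduces the level-set coordinates, which Section~\ref{sec:stab} uses to obtain the stability estimates. Upper and lower bounds follow in Sections~\ref{sec:upper} and~\ref{sec:lower}. Appendix~\ref{app:proofs} contains the proofs, and Appendix~\ref{app:aux} contains two auxiliary estimates.

\section{Literature Review}\label{sec:lit}

For equations of Nemytskii type we refer to \citet{BR}. Well-posedness and ergodicity of \eqref{eq:sde} for \(V(x)=1+|x|^2\) are due to \citet{BMou}. For convolution-type interactions, \citet{BPP} and \citet{ABPPZ} use a single snapshot and let the observation time tend to infinity. Results on a fixed horizon use trajectories \citep{DMH} or space-time measurements \citep{NPR}. In traffic and crowd models, \(f\) is called the fundamental diagram. It has been recovered from trajectories, in parametric form, by \citet{GSW}, and from solutions of the inviscid equation with chosen initial data by \citet{HPR}. We know of no earlier identifiability result or rate for \eqref{eq:sde} at a fixed time with unknown initial law.

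Recovery of coefficients from final data is a classical topic, usually studied with known initial data and monotone or specially designed inputs; see \citet{Isakov}, \citet{KR} and, recently, \citet{LL}. The closest precedents for an unknown initial state are \citet[Section~3.3.3]{Klibanov} and \citet{CY}. They assume that a spatial coefficient is known on a subdomain, and our interval of known values plays the same role. Their equations are linear and autonomous, so that solutions are analytic in time. This property is not available for \eqref{eq:fp}. Estimates with data at the final time and additional lateral measurements are given by \citet{IY22}.

Several of our tools adapt known ideas. Differentiating in time and applying a Carleman estimate is the method of \citet{BK}; see also \citet{IY98}. The Carleman computation follows \citet{FI}, and its negative-order form is obtained by duality as in \citet{IY03}. Gevrey regularity through hodograph transforms goes back to \citet{KN}. \citet{Nad} proved that level sets of semilinear elliptic equations are smoother than the solutions. The Gaussian weight in Lemma~\ref{lem:extra} is that of \citet{Aronson}, and the covering argument in Proposition~\ref{prop:entropy} is modelled on the construction of exponential attractors by \citet{EMZ}.

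\section{Model, identifiability, and estimation idea}\label{sec:model}

\subsection{Model assumptions}

Fix \(T>0\), \(\beta>1\), \(0<\kappa<K\) and \(H,A<\infty\).

\begin{assumption}\label{ass:V}
The potential \(V\) is real analytic and coercive, and \(e^{-\kappa V}\) is integrable.
\end{assumption}

This assumption is in force throughout. Put \(U=A\max e^{-\kappa V}\). Let \(\cH^\beta\) be the space of functions with \(k=\lceil\beta\rceil-1\) derivatives, the last being H\"older of order \(\beta-k\). Write \(f_\xi(r)=r\xi(r)\). We call a pair \((\xi,p)\) \emph{admissible} if
\begin{itemize}
\item \(\norm{\xi}_{\cH^\beta([0,U])}\le H\) and \(\kappa\le\xi\le K\);
\item \((p_t)_{T/2<t<3T/2}\) are probability densities that solve \eqref{eq:fp} with \(f=f_\xi\) in the sense of distributions, and \(p_t\le Ae^{-\kappa V}\).
\end{itemize}
No initial condition is prescribed. The marginals of \eqref{eq:sde} solve \eqref{eq:fp} by It\^o's formula, and we use the SDE in no other way. For \(V=1+|x|^2\), \(K\le2\kappa\) and initial densities with sufficiently fast Gaussian decay, existence and the envelope are given by \citet[Theorem~1 and Lemma~1]{BMou}.

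By the interior H\"older and Schauder estimates \citep{LSU}, admissible solutions are uniformly bounded in \(C^{2+\alpha,1+\alpha/2}\) on each compact subset of \(\R^d\times(T/2,3T/2)\), where \(\alpha=\min(\beta-1,1/2)\).

A level \(r>0\) is \emph{transversal} if \(\nabla p_T\cdot\nabla V\ne0\) at some point of \(\{p_T=r\}\). Fix an interval \(J=[r_-,r_+]\subset(0,U)\) and a constant \(c_0>0\).

\begin{assumption}\label{ass:trans}
For every \(r\in J\) there is a point \(x_r\) with \(p_T(x_r)=r\) and \(|\nabla p_T(x_r)\cdot\nabla V(x_r)|\ge c_0\).
\end{assumption}

For the exact rate we also fix \(r_-<r_0<r_1<r_+\) and a real-analytic function \(\xi_\star\) on \([0,U]\).

\begin{assumption}\label{ass:window}
We have \(\xi=\xi_\star\) on \([0,r_0]\), and \(\xi-\xi_\star\) is constant on \([r_1,U]\). Moreover, \(|\nabla p_T|\ge c_0\) on \(\{p_T\in J\}\).
\end{assumption}

Let \(\fM\) be the class of admissible pairs satisfying Assumption~\ref{ass:trans}. Let \(\fS\subset\fM\) consist of those that also satisfy Assumption~\ref{ass:window}.

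\begin{remark}
With \(\xi_\star\equiv1\), the class \(\fS\) describes particles that move freely below the density \(r_0\) and whose response saturates, at an unknown value, above \(r_1\). The threshold \(r_0\) may be arbitrarily small, and \(r_1\) may be arbitrarily close to \(\max p_T\). The conditions involving \(c_0\) concern only the observed law. For a stationary density they amount to excluding critical values of \(V\), as in \citet[Assumption~6.4]{BM}.
\end{remark}

We fix a ball \(\cB\) containing the unit neighbourhood of \(\{Ae^{-\kappa V}\ge r_-\}\). Constants \(c,C>0\) depend only on the quantities fixed above, unless we say otherwise. All arguments are local in time, so the constants depend on \(T\) only through a positive lower bound.

\subsection{Identifiability}

\begin{theorem}\label{thm:ident}
Let \((\xi_1,p^1)\) and \((\xi_2,p^2)\) be admissible with \(p^1_T=p^2_T=:p_T\), and let \(\xi_1=\xi_2\) on a nonempty open interval \(I_0\subset(0,\max p_T)\). Then \(\xi_1=\xi_2\) on every connected component of the set of transversal levels that meets \(I_0\). If \(\Delta V>0\) and all critical points of \(p_T\) are nondegenerate, then \(\xi_1=\xi_2\) on \([0,\max p_T]\).
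\end{theorem}
See Appendix~\ref{pf:ident} for the proof.

\subsection{The estimator}

Let \(X_1,\dots,X_n\) be independent with density \(p_T\), where \((\Xi,p)\) belongs to a given class of admissible pairs. Choose as few pairs \((\xi_j,p^j)\) from that class as possible such that their snapshots form an \(\epsilon_n\)-net of the snapshots of the class in \(L^2(\cB)\). Set
\begin{equation}\label{eq:est}
 \hat\jmath\in\arg\min_j\Big\{\int_{\cB}(p^j_T)^2\,\dd x-\frac2n\sum_{i=1}^n(p^j_T\mathbf 1_{\cB})(X_i)\Big\},
 \qquad \widehat\Xi_n=\xi_{\hat\jmath},\quad \widehat p_n=p_T^{\hat\jmath}.
\end{equation}
The analysis requires a stability estimate for the map from the snapshot to the coefficient, and a bound on the size of the net.

\section{Level-Set Coordinates and Regularity in Time}\label{sec:coord}

In this section and the next, \((\xi_1,p^1)\in\fM\), the pair \((\xi_2,p^2)\) is admissible, and
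\[
 \bp=p^1_T,\qquad h=f_{\xi_1}-f_{\xi_2},\qquad \norm{p^1_T-p^2_T}_{L^2(\cB)}\le\ve .
\]
We take \(\ve>0\) to be small, since the stability estimates are trivial otherwise. By interpolation, \(\norm{p^1_T-p^2_T}_{C^1(\cB)}\le C\ve^{\theta_0}\) with \(\theta_0=2/(d+4)\).

\subsection{Local and global charts}

Given a vector field \(\nu\) and a function \(\chi\ge0\) with \(\chi-\nu\cdot\nabla\bp\ge c\), define \(u^i(t,y)\) implicitly by
\begin{equation}\label{eq:graph}
 p^i_t\big(y+u^i\nu(y)\big)=\bp(y)+u^i\chi(y),\qquad i=1,2 .
\end{equation}
Where \(\chi=0\), the point \(y+u^i\nu\) follows a level set of \(p^i\). Where \(\nu=0\) and \(\chi=1\), we have \(u^i=p^i-\bp\). A \emph{chart} consists of \(\nu\), \(\chi\), an open set \(\cO\), an interval \(J'\), and two smooth functions \(q\ge0\) and \(\omega\) on \(\cO\). We use two kinds.

\emph{The local chart at a level \(r\in J\).} Take coordinates \((y_1,y')\) centred at \(x_r\), with first axis along \(\nabla\bp(x_r)\). On a ball of fixed radius \(4\varrho\le1\) we have \(\partial_1\bp\ge c\) and \(|\nabla\bp\cdot\nabla V|\ge c_0/2\). On this ball put \(\nu=-e_1\) and \(\chi=0\). Let \(\cO=\{|y_1|<\varrho/2,\ |y'|<\varrho'\}\), where \(\varrho'\le\varrho/2\) is so small that \(\pm(\bp-r)\ge c\) on the faces \(y_1=\pm\varrho/2\). Let \(q=q(y')\) vanish exactly for \(|y'|\le\varrho'/2\), and let \(\omega=\omega(y')\ge0\) be a bump supported in \(|y'|<\varrho'/2\). For \(d=1\), take \(q=0\) and \(\omega=1\). Finally, \(J'\) is centred at \(r\) and has a small fixed length.

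\emph{The global chart, when both pairs are in \(\fS\).} Choose intervals \([r_0,r_1]\subset J'\subset J''\subset J\), each in the interior of the next. Let \(0\le\zeta_0\le1\) be smooth, equal to one on \(J''\) and supported inside \(J\). Let \(\mathsf n\) be a mollification of \(\nabla\bp\) at a small fixed scale. Put
\[
 \nu=-\zeta_0(\bp)\mathsf n,\quad \chi=1-\zeta_0(\bp),\quad \cO=\{\bp\in\operatorname{int}J''\},\quad q=0,\quad \omega=\mathsf n\cdot\nabla V .
\]

In both cases, write
\[
 \psi=\bp+q,\qquad \Omega(\rho,\rho')=\{y\in\cO:\ \bp>\rho,\ \psi<\rho'\},
\]
and let \(\Omega(J')\) be this set for the endpoints of \(J'\). Both charts have the following properties.
\begin{itemize}
\item[(C1)] On \(\cO\) we have \(\chi=0\), \(|\nabla\bp|\ge c\) and \(|\nabla\psi|\ge c\). Also, \(q=0\) on the support of \(\omega\).
\item[(C2)] \(\operatorname{dist}(\Omega(J'),\partial\cO)\ge c\).
\item[(C3)] \(\big|\int_{\cO\cap\{\bp=r\}}\omega\,\nabla V\cdot\nabla\bp\,|\nabla\bp|^{-1}\dd S\big|\ge c\) for all \(r\in J'\).
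\end{itemize}
To check (C3) in the global chart, note that the integrand equals \((\nabla V\cdot\nabla\bp)^2/|\nabla\bp|\) up to the mollification error. This quantity is bounded below on a piece of the level set of fixed area around \(x_r\). In both charts the level sets in \(\cO\) have bounded area, so the coarea formula gives
\begin{equation}\label{eq:coarea}
 \norm{k(\bp)}_{L^2(\cO)}\le C\norm{k}_{L^2(\R)} .
\end{equation}

\subsection{Gevrey bounds and the equation for the difference}

\begin{proposition}\label{prop:gevrey}
There is \(t_0\in(0,1]\) such that the functions \(u^i\) are well defined for \(|t-T|\le t_0\), each \(\partial_t^ku^i\) is bounded in \(C^2(\cO)\), and
\begin{equation}\label{eq:gevrey}
 |\partial_t^ku^i|\le C_\eta\,\eta^k(k!)^2\qquad\text{on }\cO,\quad k\ge0 .
\end{equation}
In a local chart, \eqref{eq:gevrey} holds for some constant \(\eta\). In the global chart it holds for every \(\eta>0\).
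\end{proposition}

The distinction between ``some \(\eta\)'' and ``every \(\eta\)'' is what separates H\"older stability from the sharp estimate. Next we linearize around the two solutions.

\begin{lemma}\label{lem:lin}
The difference \(w=u^1-u^2\) satisfies \(\norm{w(T)}_{L^2(\cO)}\le C\ve\). On \(\cO\), for \(|t-T|\le t_0\),
\begin{equation}\label{eq:w}
 \mathsf m\,w_t=\nabla\cdot\big(\mathsf a\nabla w+\mathsf b\,w+h(\bp)\mathsf v\big)+\mathsf c\cdot\nabla w+\mathsf e\,w .
\end{equation}
Here \(\mathsf m\ge c\), \(\mathsf v(T)=\nabla V\), and the coefficients \(\mathsf m,\mathsf a,\mathsf b,\mathsf c,\mathsf e,\mathsf v\) are bounded in \(C^1(\cO)\) together with their first two time derivatives. The function \(Y=\mathsf m\,w\) solves
\begin{equation}\label{eq:Y}
 Y_t=\partial_{ij}(a_{ij}Y)+\partial_i(b_iY)+b_0Y+\nabla\cdot\big(h(\bp)\mathsf v\big),
\end{equation}
where \(a=(\mathsf a+\mathsf a^\top)/(2\mathsf m)\). The functions \(a_{ij},b_i,b_0\) and their time derivatives are bounded, and
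\begin{equation}\label{eq:nearI}
 |a-I|\le C\big(|t-T|+\ve^{\theta_0}\big).
\end{equation}
\end{lemma}
Both statements are proved in Appendix~\ref{pf:coord}.

\section{Nonlinear Inverse Stability}\label{sec:stab}

\subsection{From one time to a time window}

For \(Z\subset\Omega(J')\), let
\[
 E(Z,\delta)=\sup_{|t-T|\le\delta}\big(\norm{Y(t)}_{L^2(Z)}+\norm{Y_t(t)}_{L^2(Z)}\big).
\]
At levels where \(h\) is small, \(Y\) remains small for a short time after \(T\). The Gevrey bound extends this to a longer interval on both sides of \(T\).

\begin{lemma}\label{lem:extra}
There are constants \(c_1,\tau_0>0\) with the following property. Let \(0<\tau\le\tau_0\), \(\ell\ge1\), and \(\rho\le\bp\le\rho'\) on \(Z\). Put
\[
 \delta'=c_1\tau^2/\ell,\qquad \epsilon_Z=\ve+\norm{h}_{L^2(\rho-\tau,\rho'+\tau)}+e^{-\ell}.
\]
Then \(\norm{Y(t)}_{L^2(Z)}\le C\epsilon_Z\) for \(T\le t\le T+\delta'\). Moreover, for \(\delta'\le\delta\le t_0\) and integers \(N\ge1\),
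\begin{equation}\label{eq:extra}
 E(Z,\delta)\le C\,\frac{N^2}{\delta}\Big\{\Big(\frac{6\delta}{\delta'}\Big)^N\epsilon_Z+(6\eta\delta N)^N\Big\}.
\end{equation}
Here \(\eta\) is as in \eqref{eq:gevrey}, and \(C\) may depend on \(\tau\) and \(\eta\).
\end{lemma}
The argument is in Appendix~\ref{pf:extra}.

\subsection{Propagation across density levels}

We use the weight \(\phi(r)=e^{-\lambda_0r}\), where \(\lambda_0\) and a further constant \(\mu_0>0\) are supplied by Lemma~\ref{lem:carleman}. Fix \(0<c_*\le C_*\) with \(c_*\le-\phi'\le C_*\) on \([0,U]\). The next lemma bounds \(h\) in terms of \(Y\), without any derivative of \(Y\).

\begin{lemma}\label{lem:level}
Let \(\rho_0<\rho_1<\rho'\) lie in \(J'\), and let \(s\ge0\) and \(0<\delta''\le t_0\). For \(k\in H^1(\rho_0,\rho')\) with \(k(\rho')=0\),
\[
 \Big|\int_{\rho_0}^{\rho'}hk\,\dd r\Big|\le C\,[k]\Big(\sup_{T\le t\le T+\delta''}\norm{e^{s\phi(\psi)}Y(t)}_{L^2(\Omega(\rho_0,\rho'))}+\norm{e^{s\phi}h}_{L^2(\rho_0,\rho_1)}\Big),
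\]
where
\[
 [k]=\norm{e^{-s\phi}k'}_{L^2}+\Big(1+\frac1{(1+s)\delta''}\Big)\norm{e^{-s\phi}k}_{L^2}.
\]
The constant \(C\) may depend on \(\rho_1-\rho_0\).
\end{lemma}

Now fix \(\rho_0<\rho_1<\rho_*<\rho_2<\rho_3\) in \(J'\) and \(L\ge1\). For a large parameter \(s\), put \(\delta=L/s\) and \(G(r)=\int_{\rho_0}^rh\). Define
\begin{align*}
 Z_-&=\Omega(\rho_0,\rho_3)\cap\{\bp\le\rho_1\},& E_-&=\ve+E(Z_-,\delta)+\norm h_{L^2(\rho_0,\rho_1)}+e^{-\mu_0Ls/4},\\
 Z_+&=\Omega(\rho_0,\rho_3)\cap\{\psi\ge\rho_2\},& E_+&=E(Z_+,\delta)+\norm G_{L^2(\rho_0,\rho_3)} .
\end{align*}

\begin{proposition}\label{prop:step}
There are \(C\) and \(s_0\), depending also on \(L\) and on the gaps between the five levels, such that for \(s_0\le s\le\ve^{-\theta_0}\),
\begin{multline}\label{eq:step}
 \norm G_{L^2(\rho_0,\rho_*)}+s^{-1/2}\norm{Y_t}_{L^2((T,T+s^{-2})\times\Omega(\rho_1,\rho_*))}\\
 \le C\Big(e^{C_*s(\rho_*-\rho_0)}E_-+e^{-c_*s(\rho_2-\rho_*)}E_+\Big).
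\end{multline}
\end{proposition}
These two results are proved in Appendices~\ref{pf:level} and~\ref{pf:step}.

\subsection{H\"older stability and the sharp exponent}

Applying Proposition~\ref{prop:step} in finitely many local charts gives the general estimate.

\begin{theorem}\label{thm:holder}
Let \(I_0\subset J\) be an interval of positive length. There are \(C\) and \(\theta\in(0,1)\), depending also on \(I_0\), such that for all \((\xi_1,p^1)\in\fM\) and all admissible \((\xi_2,p^2)\),
\[
 \norm{\xi_1-\xi_2}_{L^2(J)}\le C\big(\norm{p^1_T-p^2_T}_{L^2(\cB)}+\norm{\xi_1-\xi_2}_{L^2(I_0)}\big)^\theta .
\]
\end{theorem}

In the global chart, one application of Proposition~\ref{prop:step} covers the whole window. Since \(\eta\) is arbitrary there, the loss is an arbitrarily small power of \(\ve\). Lemma~\ref{lem:level} then removes this loss.

\begin{theorem}\label{thm:sharp}
For all \((\xi_1,p^1),(\xi_2,p^2)\in\fS\),
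\[
 \norm{\xi_1-\xi_2}_{L^2(0,U)}\le C\,\norm{p^1_T-p^2_T}_{L^2(\cB)}^{\beta/(\beta+1)} .
\]
\end{theorem}
For the proofs, see Appendices~\ref{pf:holder} and~\ref{pf:sharp}.

\section{Upper Rates at a Fixed Time}\label{sec:upper}

Out of equilibrium, \(p_T\) is not a function of \(V\), and there is no reduction to one dimension. The set of snapshots nevertheless has the entropy of a one-dimensional class, because the initial law contributes only a power of \(\log(1/\epsilon)\).

\begin{proposition}\label{prop:entropy}
For \(\epsilon\in(0,1)\), the set \(\{p_T:(\xi,p)\in\fS\}\) has an \(\epsilon\)-net in \(L^2(\cB)\) with at most \(\exp(C\epsilon^{-1/(\beta+1)})\) elements.
\end{proposition}

\begin{theorem}\label{thm:upper}
Let \(T>0\) be arbitrary.
\begin{enumerate}
\item[(a)] The estimator \eqref{eq:est} for the class \(\fS\), with \(\epsilon_n=n^{-(\beta+1)/(2\beta+3)}\), satisfies
\[
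 \sup_{\fS}\E\norm{\widehat\Xi_n-\Xi}_{L^2(0,U)}^2\le Cn^{-\frac{2\beta}{2\beta+3}},\qquad
 \sup_{\fS}\E\norm{\widehat p_n-p_T}_{L^2(\cB)}^2\le Cn^{-\frac{2\beta+2}{2\beta+3}} .
\]
\item[(b)] Let \(\fM(I_0)\) consist of the pairs in \(\fM\) whose coefficient equals a given function on an interval \(I_0\subset J\) of positive length. The estimator \eqref{eq:est} for this class, with \(\epsilon_n=n^{-2/(d+4)}\), satisfies
\[
 \sup_{\fM(I_0)}\E\norm{\widehat\Xi_n-\Xi}_{L^2(J)}^2\le Cn^{-4\theta/(d+4)},
\]
where \(\theta\) is the exponent of Theorem~\ref{thm:holder}.
\end{enumerate}
\end{theorem}
Appendices~\ref{pf:entropy} and~\ref{pf:upper} give the proofs.

\begin{remark}
The exponent in (b) is not explicit, and we do not determine the minimax rate over \(\fM(I_0)\). The estimator \eqref{eq:est} is not computationally practical. Theorems~\ref{thm:holder} and~\ref{thm:sharp} apply equally to any other procedure that returns a pair in the class.
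\end{remark}

\section{Minimax lower bounds}\label{sec:lower}

Some prior information on \(\Xi\) is indispensable, even when the snapshot looks stationary.

\begin{proposition}\label{prop:nogo}
Let \(V=1+|x|^2\), \(\kappa<1<K\), \(H>1\) and \(A>e^\kappa\pi^{-d/2}\). For each \(T>0\) and each constant \(k\) close enough to one, there is an admissible pair with \(\xi\equiv k\) whose snapshot is \(N(0,I/2)\). Hence no estimator is consistent over all admissible pairs.
\end{proposition}

For a coefficient \(\xi\), extended by a constant beyond \(U\), put \(g_\xi(r)=\int_1^r\dd u/f_\xi(u)\). The density \(\pi_\xi=g_\xi^{-1}(\mu_\xi-V)\), with \(\mu_\xi\) the normalizing constant, is a stationary solution of \eqref{eq:fp} \citep[Proposition~3.4]{BM}. Since the initial law is unknown, our model contains the stationary one.

\begin{theorem}\label{thm:lower}
Suppose that \(\kappa<\xi_\star<K\), \(\norm{\xi_\star}_{\cH^\beta}<H\) and \(\sup\pi_{\xi_\star}e^{\kappa V}<A\). Suppose also that \(\pi_{\xi_\star}\) satisfies Assumptions~\ref{ass:trans} and~\ref{ass:window} with \(2c_0\) in place of \(c_0\). Then, for all large \(n\),
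\[
 \inf_{\widehat\Xi_n}\sup_{\fS}\E\norm{\widehat\Xi_n-\Xi}_{L^2(0,U)}^2\ge c\,n^{-2\beta/(2\beta+3)} .
\]
\end{theorem}

The hypotheses hold, for example, for \(V=1+|x|^2\), \(\xi_\star\equiv1\), any \(J\subset(0,\pi^{-d/2})\), small \(c_0\), and the constants of Proposition~\ref{prop:nogo}. Theorem~\ref{thm:lower} is essentially the stationary lower bound of \citet[Section~7]{BM}. Appendix~\ref{pf:lower} gives a short proof adapted to our class, together with the proof of Proposition~\ref{prop:nogo}.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs of Proposition~\ref{prop:gevrey} and Lemma~\ref{lem:lin}}\label{pf:coord}

The difference of the two sides of \eqref{eq:graph} has derivative at most \(-c\) with respect to \(u^i\), provided that \(|u^i|\), \(|t-T|\) and \(\ve\) are small. The implicit function theorem gives \(u^i\) for \(|t-T|\le3t_0\). Its domain is the ball of radius \(3\varrho\) in a local chart, and \(\R^d\) in the global chart. The function \(u^i\) is locally bounded in \(C^{2+\alpha,1+\alpha/2}\) and satisfies \(|u^i|\le C|p^i_t-\bp|\). Differentiating \eqref{eq:graph} shows that, inside \(\cB\),
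\begin{equation}\label{eq:usmall}
 |u^i|+|\nabla u^i|\le C\big(|t-T|^{1/2}+\ve^{\theta_0}\big).
\end{equation}
In particular, \(u^1(T)=0\) and \(\norm{w(T)}_{L^2(\cO)}\le C\ve\).

Drop the index \(i\). Put \(P=\bp+u\chi\), and let \(M=I+uD\nu+\nu\otimes\nabla u\) be the Jacobian matrix of \(y\mapsto y+u\nu\). At the point \(y+u\nu\) we have
\[
 \nabla p=M^{-\top}\nabla P,\qquad p_t=u_t\,(\chi-\nu\cdot M^{-\top}\nabla P).
\]
Piola's identity transforms \eqref{eq:fp} into
\begin{equation}\label{eq:u}
 \mathsf m[u]\,u_t=\nabla\cdot\big(\mathsf A[u]+f(P)\mathsf B[u]\big),
\end{equation}
where
\begin{gather*}
 \mathsf m[u]=\det M\,(\chi-\nu\cdot M^{-\top}\nabla P),\\
 \mathsf A[u]=\det M\;M^{-1}M^{-\top}\nabla P,\qquad \mathsf B[u]=\det M\;M^{-1}\nabla V(y+u\nu).
\end{gather*}
These are functions of \((y,u,\nabla u)\). They are \(C^{1+\alpha}\) in \(y\). Because \(V\) is analytic, they are holomorphic in \((u,\nabla u)\) in a fixed neighbourhood of zero. At \((u,\nabla u)=0\) we have \(\mathsf m[0]=\chi-\nu\cdot\nabla\bp\) and
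\begin{equation}\label{eq:symbol}
 \frac{\partial\mathsf A}{\partial(\nabla u)}=\mathsf m[0]\,I+\nabla\bp\otimes\nu-\nu\otimes\nabla\bp,\qquad
 \frac{\partial\mathsf B}{\partial(\nabla u)}=\nabla V\otimes\nu-\nu\otimes\nabla V .
\end{equation}
Antisymmetric matrices do not contribute to the second-order part. Hence \eqref{eq:u} has the form \eqref{eq:quasi} below, and its principal coefficient is as close to \(I\) as we wish when \(t_0\) and \(\ve\) are small. Outside \(\cB\), in the global chart, \eqref{eq:u} is just \eqref{eq:fp} for \(\bp+u\), and the principal coefficient equals \(I\).

It remains to check that \(f(P)\) and \(f'(P)\) are holomorphic in \(u\). Where \(\chi=0\), they do not depend on \(u\). In a local chart this holds everywhere, and Lemma~\ref{lem:gevrey} with \(R=\varrho\) applies.

In the global chart, \(\chi\ne0\) implies \(\bp\notin J''\). By \eqref{eq:usmall} inside \(\cB\), and by the envelope outside \(\cB\), the value \(P\) is then at a fixed distance from \([r_0,r_1]\). There \(f(r)\) equals \(r\xi_\star(r)\) or \(r(\xi_\star(r)+\mathrm{const})\), and these expressions extend holomorphically to a neighbourhood of \([0,U]\). So Lemma~\ref{lem:gevrey} applies on balls of every radius \(R\). Taking \(R\) large gives \eqref{eq:gevrey} for every \(\eta\). This proves Proposition~\ref{prop:gevrey}.

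On \(\cO\) we have \(P=\bp\) for both solutions. Subtracting the two equations \eqref{eq:u} gives
\begin{multline*}
 \mathsf m[u^1]w_t=\nabla\cdot\Big(\mathsf A[u^1]-\mathsf A[u^2]+f_{\xi_2}(\bp)\big(\mathsf B[u^1]-\mathsf B[u^2]\big)+h(\bp)\mathsf B[u^1]\Big)\\
 -\big(\mathsf m[u^1]-\mathsf m[u^2]\big)u^2_t .
\end{multline*}
Write each difference as an integral along the segment from \(u^2\) to \(u^1\). This gives \eqref{eq:w} with \(\mathsf m=\mathsf m[u^1]\) and \(\mathsf v=\mathsf B[u^1]\). The coefficient bounds follow from the \(C^2\) bounds on \(\partial_t^ku^i\).

The bound on \(\nabla u^i_t\) improves \(|t-T|^{1/2}\) to \(|t-T|\) in \eqref{eq:usmall}. Together with \eqref{eq:symbol}, this gives \eqref{eq:nearI}. Finally, \eqref{eq:Y} follows from \(w=Y/\mathsf m\) and the identities
\[
 \partial_i(\mathsf a_{ij}\partial_jw)=\partial_{ij}(\mathsf a_{ij}w)-\partial_i(w\,\partial_j\mathsf a_{ij}),\qquad
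 \mathsf c\cdot\nabla w=\nabla\cdot(\mathsf c\,w)-w\,\nabla\cdot\mathsf c .
\]

\subsection{Proof of Lemma~\ref{lem:extra}}\label{pf:extra}

Let \(C_0\) bound \(|\nabla\bp|\) on \(\cB\), and put \(\tau'=\tau/C_0\) and \(\mathsf d=\operatorname{dist}(\cdot,Z)\). By (C2), the set \(\{\mathsf d\le\tau'\}\) lies in \(\cO\) when \(\tau_0\) is small. On this set, \(\rho-\tau\le\bp\le\rho'+\tau\). Take a Lipschitz cutoff \(\zeta\) equal to one for \(\mathsf d\le\tau'/2\) and to zero for \(\mathsf d\ge\tau'\). Let
\[
 g(t,y)=-\frac{\mathsf d(y)^2}{C_1(T+2\delta'-t)},\qquad T\le t\le T+\delta' .
\]
Multiply \eqref{eq:w} by \(2w\zeta^2e^{2g}\), and use ellipticity and Young's inequality. This gives
\[
 \frac{\dd}{\dd t}\int\mathsf m\,w^2\zeta^2e^{2g}\le\int\big(2\mathsf m\,g_t+C|\nabla g|^2\big)w^2\zeta^2e^{2g}
 +C\int\big(w^2\zeta^2+h(\bp)^2\zeta^2+w^2|\nabla\zeta|^2\big)e^{2g},
\]
with \(C\) independent of \(\tau\). Since \(|\nabla g|^2\le-4g_t/C_1\), the first integral is nonpositive for a large constant \(C_1\).

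Put \(c_1=1/(8C_1C_0^2)\). Then \(g\le-\ell\) on the support of \(\nabla\zeta\). Also, \(g\le0\) everywhere and \(g=0\) on \(Z\). Gronwall's inequality and \eqref{eq:coarea} give \(\norm{w(t)}_{L^2(Z)}\le C\epsilon_Z\) on \([T,T+\delta']\). This is the first claim.

Let \(Q\) be the Taylor polynomial of degree \(N-1\) at \(T\) of the map \(t\mapsto w(t)\in L^2(Z)\). By \eqref{eq:gevrey}, for \(|t-T|\le\delta\),
\[
 \norm{w-Q}\le C(\eta N|t-T|)^N,\qquad \norm{w_t-Q'}\le CN\delta^{-1}(\eta N\delta)^N .
\]
Thus \(\norm Q\le C\{\epsilon_Z+(\eta N\delta')^N\}\) on \([T,T+\delta']\).

By Chebyshev's extremal property, a polynomial of degree less than \(N\) that is bounded by one on \([-1,1]\) is bounded by \((2|x|)^N\) for \(|x|\ge1\). Hence the supremum of \(\norm Q\) over \([T-\delta,T+\delta]\) is at most \((6\delta/\delta')^N\) times its supremum over \([T,T+\delta']\). Markov's inequality gives \(\sup\norm{Q'}\le N^2\delta^{-1}\sup\norm Q\) on the larger interval. Both facts extend to Hilbert-valued polynomials by duality. Since \(|Y|+|Y_t|\le C(|w|+|w_t|)\), we obtain \eqref{eq:extra}.

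\subsection{Proof of Lemma~\ref{lem:level}}\label{pf:level}

Let \(\varphi\in H^2(\R)\) be supported in \([\rho_0,\rho']\). By (C1) and (C2), the function \(\omega\varphi(\bp)\) has compact support in \(\cO\). It vanishes outside \(\Omega(\rho_0,\rho')\), and \(\psi=\bp\) on its support. Test \eqref{eq:Y} with this function and average over \(t\in[T,T+\delta'']\). The coarea formula gives
\begin{multline}\label{eq:tested}
 \Big|\int h\,(D_1\varphi'+D_2\varphi)\,\dd r\Big|\\
 \le C\sup_t\norm{e^{s\phi(\psi)}Y(t)}_{L^2(\Omega(\rho_0,\rho'))}\;
 \Big\lVert e^{-s\phi}\Big(\frac{|\varphi|}{\delta''}+|\varphi'|+|\varphi''|\Big)\Big\rVert_{L^2}.
\end{multline}
Here \(D_1(r)\) and \(D_2(r)\) are the time averages of \(\int_{\cO\cap\{\bp=r\}}F\,|\nabla\bp|^{-1}\dd S\), for \(F=\omega\,\mathsf v\cdot\nabla\bp\) and \(F=\mathsf v\cdot\nabla\omega\) respectively.

In both cases \(F\) is bounded in \(C^1\). Apply the divergence theorem to \(F\nabla\bp/|\nabla\bp|^2\) between two levels. It shows that \(D_1\) and \(D_2\) are bounded and Lipschitz on \(J'\). Moreover, \(|D_1|\ge c\) by (C3) and \(\mathsf v(T)=\nabla V\), after decreasing \(t_0\).

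Let \(\tilde\varphi\) solve \(D_1\tilde\varphi'+D_2\tilde\varphi=k\) with \(\tilde\varphi(\rho')=0\), and extend it by zero beyond \(\rho'\). Since \(k(\rho')=0\), the extension is in \(H^2\). It satisfies
\[
 |\tilde\varphi(r)|\le C\int_r^{\rho'}|k|,\qquad |\tilde\varphi'|+|\tilde\varphi''|\le C(|k'|+|k|+|\tilde\varphi|).
\]
For \(r<r'\) we have \(e^{-s\phi(r)}\le e^{-c_*s(r'-r)}e^{-s\phi(r')}\). Young's convolution inequality therefore gives, for any function \(F\),
\begin{equation}\label{eq:hardy}
 \Big\lVert e^{-s\phi}\int_{\cdot}^{\rho'}|F|\Big\rVert_{L^2(\rho_0,\rho')}\le\frac C{1+s}\norm{e^{-s\phi}F}_{L^2(\rho_0,\rho')} .
\end{equation}
Take \(\varphi=\vartheta_0\tilde\varphi\), where \(\vartheta_0\) is smooth, vanishes near \((-\infty,\rho_0]\) and equals one on \([\rho_1,\infty)\). By \eqref{eq:hardy}, the last factor in \eqref{eq:tested} is at most \(C[k]\). The integral on the left of \eqref{eq:tested} differs from \(\int hk\) only through an integral over \((\rho_0,\rho_1)\). That integral is at most \(C[k]\norm{e^{s\phi}h}_{L^2(\rho_0,\rho_1)}\).

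\subsection{Proof of Proposition~\ref{prop:step}}\label{pf:step}

Let \(\Theta\) be the weight \eqref{eq:Theta}, and put \(Q^\circ=\{|t-T|<\delta/2\}\times\Omega(\rho_1,\rho_2)\). Write
\[
 \mathcal Y=\norm{e^\Theta Y_t}_{L^2(Q^\circ)},\quad
 \mathcal G=\norm{e^{s\phi}G}_{L^2(\rho_0,\rho_2)},\quad
 \mathcal E=e^{s\phi(\rho_0)}E_-+e^{s\phi(\rho_2)}E_+ .
\]

\emph{Step 1: \(\mathcal Y\le C(\mathcal G+s^{1/2}\mathcal E)\).} With \(e=\nabla\bp/|\nabla\bp|^2\), we have
\[
 h(\bp)\,\partial_t\mathsf v_i=\partial_j\big(G(\bp)\,e_j\partial_t\mathsf v_i\big)-G(\bp)\,\partial_j(e_j\partial_t\mathsf v_i).
\]
Differentiate \eqref{eq:Y} in time. By \eqref{eq:nearI} and \(\ve^{\theta_0}\le1/s\), we have \(|a-I|\le C/s\) for \(|t-T|\le\delta\). Hence
\[
 (\partial_t-\Delta)Y_t=\partial_{ij}F_{ij}+\partial_iF_i+F_0,
\]
where
\[
 |F_{ij}|\le C\big(s^{-1}|Y_t|+|Y|+|G(\bp)|\big),\qquad |F_i|+|F_0|\le C\big(|Y_t|+|Y|+|G(\bp)|\big).
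\]

Let \(\zeta\) be a product of smooth cutoffs in the variables \(\bp\), \(\psi\) and \((t-T)/\delta\). Choose it equal to one on \(Q^\circ\) and supported in \(\{|t-T|\le3\delta/4\}\times\Omega(\rho_0,\rho_3)\). Its first two space derivatives are bounded, and \(|\zeta_t|\le Cs\).

A point of \(\operatorname{supp}\zeta\setminus Q^\circ\) lies over \(Z_-\), or lies over \(Z_+\), or satisfies \(|t-T|\ge\delta/2\). In these three cases \(\Theta\) is at most \(s\phi(\rho_0)\), \(s\phi(\rho_2)\) and \(s\phi(\rho_0)-\mu_0Ls/4\), respectively. The functions \(Y\), \(Y_t\) and \(G\) are bounded. So the \(L^2\)-norm of \(e^\Theta(|Y|+|Y_t|+|G(\bp)|)\) over \(\operatorname{supp}\zeta\setminus Q^\circ\) is at most \(C\mathcal E\).

Apply Lemma~\ref{lem:carleman} to \(\zeta Y_t\), moving \(\zeta\) inside the derivatives by Leibniz's rule. This gives
\[
 \mathcal Y\le Cs^{-1/2}\mathcal Y+Cs^{1/2}\norm{e^\Theta(|Y|+|G(\bp)|)}_{L^2(Q^\circ)}+Cs^{1/2}\mathcal E .
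\]
Since \(\Theta\) decreases in \(|t-T|\), we have \(\norm{e^\Theta(Y-Y(T))}_{L^2(Q^\circ)}\le\delta\mathcal Y\). Since \(\phi(\psi)\le\phi(\bp)\), inequality \eqref{eq:coarea} gives
\[
 \norm{e^\Theta(|Y(T)|+|G(\bp)|)}_{L^2(Q^\circ)}\le C\delta^{1/2}(\mathcal E+\mathcal G).
\]
As \(\delta=L/s\), the terms containing \(\mathcal Y\) are absorbed for large \(s\).

\emph{Step 2: \(\mathcal G\le C(\mathcal E+\mathcal Y/s)\).} Apply Lemma~\ref{lem:level} with
\[
 \rho'=\rho_2,\qquad \delta''=s^{-2},\qquad k(r)=\int_r^{\rho_2}e^{2s\phi}G .
\]
Integration by parts gives \(\int hk=\mathcal G^2\), and \eqref{eq:hardy} gives \([k]\le C\mathcal G\). For \(T\le t\le T+s^{-2}\) we have \(|\Theta-s\phi(\psi)|\le C\). By the Cauchy--Schwarz inequality in time,
\[
 \norm{e^{s\phi(\psi)}Y(t)}_{L^2(\Omega(\rho_1,\rho_2))}\le C\big(e^{s\phi(\rho_0)}\ve+\mathcal Y/s\big).
\]
The rest of \(\Omega(\rho_0,\rho_2)\) lies in \(Z_-\) and contributes at most \(\mathcal E\). This proves Step~2.

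For large \(s\), the two steps give \(\mathcal G+s^{-1/2}\mathcal Y\le C\mathcal E\). On the sets appearing on the left of \eqref{eq:step}, the weights are at least \(c\,e^{s\phi(\rho_*)}\). Dividing by this number gives \eqref{eq:step}.

\subsection{Proof of Theorem~\ref{thm:holder}}\label{pf:holder}

We show that there are a constant \(\theta_1>0\) and an arbitrarily small fixed \(\tau>0\) such that, for \(\rho\in J\),
\begin{equation}\label{eq:onestep}
 \ve+\norm h_{L^2(\rho-3\tau,\rho)}\le\epsilon\quad\Longrightarrow\quad\norm h_{L^2(\rho-2\tau,\rho+\tau)}\le C\epsilon^{\theta_1}.
\end{equation}
We may assume that \(\epsilon\) is small in terms of \(\tau\). Use the local chart at \(\rho\), with
\[
 (\rho_0,\rho_1,\rho_*,\rho_2,\rho_3)=(\rho-2\tau,\ \rho-\tau,\ \rho+\tau,\ \rho+2\tau,\ \rho+3\tau).
\]
Put
\[
 \ell=\log\frac1\epsilon,\qquad L=1,\qquad s=\frac{\ell}{24C_*\tau},\qquad N=\Big\lfloor\frac{\ell}{2\log(1/\tau)}\Big\rfloor .
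\]
Then \(\delta=24C_*\tau/\ell\). The constants \(\eta,c_1,\mu_0,C_*\) do not depend on \(\tau\) or \(\rho\). So we can fix \(\tau\) so small that
\[
 6\le\frac{6\delta}{\delta'}=\frac{144C_*}{c_1\tau}\le\tau^{-4/3},\qquad
 6\eta\delta N\le\frac{72\eta C_*\tau}{\log(1/\tau)}\le\tau,\qquad 24C_*\tau\le\mu_0 .
\]
It follows that
\[
 (6\delta/\delta')^N\le\epsilon^{-2/3},\qquad (6\eta\delta N)^N\le C\epsilon^{1/2},\qquad e^{-\mu_0s/4}\le\epsilon^{1/4}.
\]
Lemma~\ref{lem:extra} gives \(E(Z_-,\delta)\le C\ell^3\epsilon^{1/3}\), and so \(E_-\le C\epsilon^{1/4}\). Trivially, \(E_+\le C\). The condition \(s_0\le s\le\ve^{-\theta_0}\) holds because \(\ve\le e^{-\ell}\) and \(\ell\) is large. Proposition~\ref{prop:step} yields
\[
 \norm G_{L^2(\rho-2\tau,\rho+\tau)}\le C\big(\epsilon^{-1/8}\epsilon^{1/4}+\epsilon^{c_*/(24C_*)}\big).
\]
Since \(G''=h'\) is bounded, interpolation gives \(\norm h_{L^2}\le C\norm G_{L^2}^{1/2}\) on this interval. This proves \eqref{eq:onestep}.

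Choose \(3\tau\le|I_0|\), and start from the right endpoint of \(I_0\). Finitely many applications of \eqref{eq:onestep} cover the part of \(J\) above \(I_0\). For the part below \(I_0\), replace \(\bp\) by \(-\bp\) and \(h(r)\) by \(h(-r)\). This leaves \eqref{eq:w} and \eqref{eq:Y} unchanged, and the local charts are constructed in the same way with \(\psi=-\bp+q\). Finally, \(r_-|\xi_1-\xi_2|\le|h|\le r_+|\xi_1-\xi_2|\) on \(J\).

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{pf:sharp}

Use the global chart. Fix \(\tau\le\tau_0\) with \([r_0-3\tau,r_1+4\tau]\subset J'\), and take
\[
 (\rho_0,\rho_1,\rho_*,\rho_2,\rho_3)=(r_0-2\tau,\ r_0-\tau,\ r_1+\tau,\ r_1+2\tau,\ r_1+3\tau).
\]
Let \(\mathcal N\) denote the left-hand side of \eqref{eq:step}. On \([0,r_0]\) we have \(h=0\). On \([r_1,U]\), the function \(G\) is a polynomial of degree at most two, so it is controlled by its restriction to \([r_1,\rho_*]\). Therefore
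\begin{equation}\label{eq:top}
 \norm G_{L^2(\rho_0,\rho_3)}+\norm h_{L^2(r_1,U)}\le C\mathcal N .
\end{equation}

\emph{Step 1: an almost Lipschitz bound.} Let \(\gamma>0\) be small. In this step \(C\) may depend on \(\gamma\), and \(\ve\) is small in terms of \(\gamma\). Put
\[
 \ell=\log(1/\ve),\qquad s=\gamma\ell,\qquad L=4/(\mu_0\gamma).
\]
Then \(e^{-\mu_0Ls/4}=\ve\), and the numbers \(\delta\ell\) and \(\delta/\delta'\ge1\) do not depend on \(\ell\). First take \(N=\lceil\gamma'\ell\rceil\), with \(\gamma'>0\) so small that
\[
 (6\delta/\delta')^N\le C\ve^{-c_*\gamma\tau/2}.
\]
The product \(\delta N\) is bounded. By Proposition~\ref{prop:gevrey}, we may therefore choose \(\eta\), independently of \(\ve\), so small that \((6\eta\delta N)^N\le\ve\).

Apply Lemma~\ref{lem:extra} to \(Z_-\) and to \(Z_+\). With \eqref{eq:top}, it gives
\[
 E_-\le C\ell^3\ve^{1-c_*\gamma\tau/2},\qquad E_+\le C\ell^3\ve^{-c_*\gamma\tau/2}(\ve+\mathcal N).
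\]
By Proposition~\ref{prop:step},
\[
 \mathcal N\le C\ell^3\big(\ve^{1-C_2\gamma}+\ve^{c_*\gamma\tau/2}\mathcal N\big),\qquad C_2=C_*|J|+c_*\tau/2 .
\]
For small \(\ve\) the last term is absorbed, so \(\mathcal N\le C\ell^3\ve^{1-C_2\gamma}\).

\emph{Step 2: removing the loss.} Fix \(\gamma\) with \(C_2\gamma<1/(2\beta+2)\). Put \(\lambda=\ve^{-1/(\beta+1)}\) and \(\delta''=1/\lambda\). For small \(\ve\) we have \(\delta''\le\min(s^{-2},\delta')\). For \(T\le t\le T+\delta''\),
\[
 \norm{Y(t)}_{L^2(\Omega(\rho_1,\rho_*))}\le C\ve+(s\delta'')^{1/2}\mathcal N\le C\ve .
\]
The same bound holds on \(Z_-\), by the first claim of Lemma~\ref{lem:extra}.

Let \(\zeta_1\) be smooth, supported in \((\rho_1,\rho_*)\) and equal to one on \([r_0,r_1+\tau/2]\). Put \(\tilde h=\zeta_1h\). Apply Lemma~\ref{lem:level} with \(s=0\), \(\rho'=\rho_*\) and \(k=\zeta_1g\). This gives
\[
 \Big|\int\tilde h\,g\Big|\le C\ve\big(\norm{g'}_{L^2}+\lambda\norm g_{L^2}\big)\qquad\text{for all }g\in H^1(\R).
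\]
Let \(\Pi\) be the Fourier projection onto the frequencies in \([-\lambda,\lambda]\). The choice \(g=\Pi\tilde h\) gives \(\norm{\Pi\tilde h}_{L^2}\le C\ve\lambda\). Since \(\tilde h\) has compact support and is bounded in \(\cH^\beta\), we also have \(\norm{\tilde h-\Pi\tilde h}_{L^2}\le C\lambda^{-\beta}\). Hence
\[
 \norm{\tilde h}_{L^2}\le C\ve^{\beta/(\beta+1)}.
\]
This bounds \(\xi_1-\xi_2\) in \(L^2(r_0,r_1+\tau/2)\). The difference vanishes below \(r_0\) and is constant above \(r_1\), so the theorem follows.

\subsection{Proof of Theorem~\ref{thm:ident}}\label{pf:ident}

A transversal level has a neighbourhood in which Assumption~\ref{ass:trans} holds with some \(c_0\). So the set of transversal levels is open, and the assumption holds on each of its compact subintervals. Theorem~\ref{thm:holder} gives the first claim.

For the second claim, we show that every \(r\in(0,\max p_T)\) is transversal. The open set \(D=\{p_T>r\}\) is nonempty and bounded, and its boundary contains only finitely many critical points.

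Let \(d\ge2\), and suppose that \(r\) is not transversal. Let \(\zeta_\epsilon\) vanish within distance \(\epsilon\) of those critical points and equal one beyond distance \(2\epsilon\), with \(|\nabla\zeta_\epsilon|\le C/\epsilon\). The divergence theorem gives \(\int_D\nabla\cdot(\zeta_\epsilon\nabla V)=0\). As \(\epsilon\to0\) we obtain \(\int_D\Delta V=0\), a contradiction.

Let \(d=1\). The points \(\inf D\) and \(\sup D\) are not strict local extrema of \(p_T\), so they are not critical. Since \(V''>0\), the derivative \(V'\) vanishes at no more than one of them. Hence \(r\) is transversal.

\subsection{Proof of Proposition~\ref{prop:entropy}}\label{pf:entropy}

Write \(\epsilon=\lambda^{-\beta-1}\). We construct a net of radius \(C\epsilon\), which is enough. We use the fact that a ball of \(\cH^s\) on a box in \(\R^m\) has sup-norm entropy \(O(\epsilon^{-m/s})\) \citep{KT}.

\emph{Step 1: the coefficient.} The functions \(F_\xi(r)=\int_0^r(r-r')f_\xi(r')\,\dd r'\) lie in a ball of \(\cH^{\beta+2}([0,U])\). So \(\fS\) splits into \(e^{C\lambda}\) cells, within each of which they differ by at most \(\epsilon/\lambda\).

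Take two pairs in one cell, and put \(\Gamma=F_{\xi_1}-F_{\xi_2}\), so that \(h=\Gamma''\). By interpolation,
\[
 \norm{\Gamma^{(j)}}_\infty\le C\epsilon\lambda^{j-1},\qquad j=0,1,2 .
\]
The function \(\Gamma\) vanishes on \([0,r_0]\) and is a polynomial of degree at most three on \([r_1,U]\). Hence \(h=\tilde\Gamma''+h_0\), where \(\tilde\Gamma=\zeta_0\Gamma\) obeys the same three bounds, \(|h_0|\le C\epsilon\), and \(h_0=0\) below \(r_1\).

\emph{Step 2: the effect of the coefficient.} Decrease \(t_0\) so that \(|\nabla p^1_t|\ge c_0/2\) on \(\{p^1_t\in\operatorname{supp}\zeta_0\}\) for \(T-t_0\le t\le T\). Fix such a time, and write \(p=p^1_t\) and \(e=\nabla p/|\nabla p|^2\). Let \(z=e^{\tau\Delta}g\) with \(\norm g_{L^2}=1\) and \(0<\tau\le1\). Then \(\norm{D^jz}_{L^2}\le C\tau^{-j/2}\). Two integrations by parts give
\[
 \int\tilde\Gamma''(p)\nabla V\cdot\nabla z=\int\tilde\Gamma(p)\,\partial_k\big(e_ke_j\,\partial_iV\,\partial_{ij}z\big)-\int\tilde\Gamma'(p)\,\partial_j(e_j\partial_iV)\,\partial_iz .
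\]
Estimating either side of this identity, we find
\[
 \big\lVert e^{\tau\Delta}\nabla\cdot(h(p)\nabla V)\big\rVert_{L^2}\le C\epsilon\Big(\tau^{-1/2}+\min\big(\lambda\tau^{-1/2},\lambda^{-1}\tau^{-3/2}\big)\Big).
\]
The integral of the right-hand side over \((0,1)\) is at most \(C\epsilon\). So the solution \(v_0\) of
\[
 (\partial_t-\Delta)v_0=\nabla\cdot(h(p^1)\nabla V),\qquad v_0(T-t_0)=0,
\]
satisfies \(\sup_t\norm{v_0(t)}_{L^2(\R^d)}\le C\epsilon\).

Let \(\cB^+\) be the unit neighbourhood of \(\cB\). On \(\cB^+\), the difference \(p^1-p^2\) solves
\begin{equation}\label{eq:diff}
 v_t=\Delta v+\nabla\cdot(bv)+\nabla\cdot(h(p^1)\nabla V),\qquad
 b=\frac{f_{\xi_2}(p^1)-f_{\xi_2}(p^2)}{p^1-p^2}\,\nabla V\,\mathbf 1_{\cB^+},
\end{equation}
where \(b\) is bounded (set \(b=0\) where \(p^1=p^2\)). Let \(v'\) solve \eqref{eq:diff} on \(\R^d\) with zero data at time \(T-t_0\). The energy estimate for \(v'-v_0\) gives \(\sup_t\norm{v'(t)}_{L^2}\le C_3\epsilon\). Thus
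\[
 p^1-p^2=v'+v'',
\]
where \(v''\) solves the homogeneous equation \(v''_t=\Delta v''+\nabla\cdot(bv'')\) on \(\cB^+\).

\emph{Step 3: the initial law.} Put \(N=\lceil\log_2(2/\epsilon)\rceil\). For \(0\le j\le N\), let \(Q_j\) be the product of the time interval \([T-t_0+jt_0/(2N),\,T]\) with the \((1-j/N)\)-neighbourhood of \(\cB\). Let \(\norm\cdot_j\) be the \(L^\infty_tL^2_x\) norm on \(Q_j\).

Consider a subset of a cell whose solutions have diameter at most \(\Delta_j\) for \(\norm\cdot_j\). Fix one member \(p^2\), and decompose \(p^1-p^2\) as in Step~2 for each member \(p^1\). Then \(\norm{v''}_j\le\Delta_j+C_3\epsilon\). The De Giorgi--Nash estimate \citep{LSU} on cylinders of radius \(c/N\) gives, for some \(\alpha_0>0\),
\[
 \norm{v''}_{C^{\alpha_0}(Q_{j+1})}\le CN^C(\Delta_j+C_3\epsilon).
\]
This H\"older ball splits into \(\exp(CN^C)\) sets of diameter \((\Delta_j+C_3\epsilon)/2\) for \(\norm\cdot_{j+1}\). Accordingly, our subset splits into as many pieces, each of diameter at most
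\[
 \Delta_{j+1}=\tfrac12(\Delta_j+C_3\epsilon)+2C_3\epsilon .
\]
Starting from \(\Delta_0=C\), we reach \(\Delta_N\le C\epsilon\). The logarithm of the total number of pieces is at most \(C\lambda+CN^{C+1}\le C\lambda\). One member from each piece gives the net.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{pf:upper}

Let the net have \(M\) elements, and put \(g_j=p^j_T\mathbf 1_{\cB}\). Let \(g_*\) be an element within \(\epsilon_n\) of \(p_T\). All norms here are those of \(L^2(\cB)\). Write \(P_n\) for the empirical measure and \(P\) for the law of \(X_1\). By \eqref{eq:est},
\[
 \norm{g_{\hat\jmath}-p_T}^2\le\epsilon_n^2+2(P_n-P)(g_{\hat\jmath}-g_*).
\]
We have \(|g_j-g_*|\le U\) and \(P(g_j-g_*)^2\le U\norm{g_j-g_*}^2\). By Bernstein's inequality and a union bound, with probability at least \(1-e^{-x}\),
\[
 (P_n-P)(g_j-g_*)\le\tfrac18\norm{g_j-g_*}^2+C(x+\log M)/n\qquad\text{for all }j .
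\]
Use \(\norm{g_j-g_*}^2\le2\norm{g_j-p_T}^2+2\epsilon_n^2\), absorb, and integrate in \(x\). This gives
\[
 \E\norm{\widehat p_n-p_T}^2\le C\big(\epsilon_n^2+(1+\log M)/n\big).
\]

In case (a), \(\log M\le Cn\epsilon_n^2\) by Proposition~\ref{prop:entropy}. In case (b), the snapshots lie in a ball of \(C^2(\cB)\), so \(\log M\le C\epsilon_n^{-d/2}=Cn\epsilon_n^2\). In both cases \(\E\norm{\widehat p_n-p_T}^2\le C\epsilon_n^2\). The bounds for \(\widehat\Xi_n\) follow from Theorems~\ref{thm:sharp} and~\ref{thm:holder} and Jensen's inequality.

\subsection{Proofs of Proposition~\ref{prop:nogo} and Theorem~\ref{thm:lower}}\label{pf:lower}

For \(\xi\equiv k\), the centred Gaussian laws with covariance
\[
 \Big(\frac1{2k}+\Big(\frac12-\frac1{2k}\Big)e^{4k(T-t)}\Big)I
\]
solve \eqref{eq:fp}, and the covariance is \(I/2\) at time \(T\). For \(k\) close to one, it stays close to \(I/2\) on \([0,3T/2]\), so the pair is admissible. This proves Proposition~\ref{prop:nogo}.

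For Theorem~\ref{thm:lower}, let \(m=\lceil n^{1/(2\beta+3)}\rceil\). Divide \([r_0,r_1]\) into \(m\) equal cells, and let \(\Psi_j\) be a fixed smooth bump rescaled to the interior of the \(j\)-th cell. For \(\sigma\in\{0,1\}^m\), put
\[
 \gamma_\sigma=c_2m^{-\beta-1}\sum_j\sigma_j\Psi_j,\qquad \xi_\sigma=\frac{\xi_\star}{1+f_{\xi_\star}\gamma_\sigma'} .
\]
Then \(\xi_\sigma=\xi_\star\) outside \([r_0,r_1]\), and \(\norm{\xi_\sigma-\xi_\star}_{\cH^\beta}\le Cc_2\). Also,
\[
 \norm{\xi_\sigma-\xi_{\sigma'}}_{L^2}^2\ge c\,c_2^2\,m^{-2\beta-1}\,\#\{j:\sigma_j\ne\sigma_j'\}.
\]

Write \(\pi_\sigma\) and \(\pi_\star\) for the stationary densities. Since \(g_{\xi_\sigma}-g_{\xi_\star}-\gamma_\sigma\) is constant, the function
\[
 g_{\xi_\star}(\pi_\sigma)-g_{\xi_\star}(\pi_\star)+\gamma_\sigma(\pi_\sigma)
\]
is constant on \(\R^d\). Two continuous probability densities agree at some point, so this constant is at most \(\norm{\gamma_\sigma}_\infty\) in absolute value. Since \(g_{\xi_\star}'(r)\ge1/(Kr)\), we obtain
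\[
 |\log(\pi_\sigma/\pi_\star)|\le2K\norm{\gamma_\sigma}_\infty\le Cc_2m^{-\beta-1}.
\]
Together with \(\nabla\pi_\xi=-f_\xi(\pi_\xi)\nabla V\), this shows that \(\pi_\sigma\to\pi_\star\) in \(C^1(\cB)\), uniformly in \(\sigma\). Hence \((\xi_\sigma,\pi_\sigma)\in\fS\) when \(c_2\) is small and \(n\) is large. It also gives
\[
 n\,\mathrm{KL}(\pi_\sigma\Vert\pi_\star)\le n\,\chi^2(\pi_\sigma\Vert\pi_\star)\le Cc_2^2\,m .
\]

The Varshamov--Gilbert bound provides at least \(2^{m/8}\) nonzero strings whose Hamming distances from each other and from zero are at least \(m/8\). The corresponding coefficients are separated by \(c\,c_2m^{-\beta}\) in \(L^2\). For small \(c_2\), the above divergences are at most \(1/16\) times the logarithm of the number of strings. The bound for many hypotheses \citep[Lemma~2.9 and Theorem~2.5]{Tsybakov} shows that any estimator then errs by half the separation with probability bounded below. This proves the theorem.

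\section{Auxiliary results}\label{app:aux}

The first lemma shows that the Gevrey constant of a solution decays with the size of the ball on which the equation is analytic. In it, \(c_d\) and \(C_d\) depend only on \(d\).

\begin{lemma}\label{lem:gevrey}
Let \(u\) solve
\begin{equation}\label{eq:quasi}
 u_t=\mathsf a^0(y,u,\nabla u):D^2u+\mathsf g(y,u,\nabla u)
\end{equation}
on \(\{|t-T|<3t_0\}\times B_{3R}\), with \(C^{2+\alpha,1+\alpha/2}\)-norm at most \(C_R\). Suppose that \(\mathsf a^0\) and \(\mathsf g\) are holomorphic in \((u,\nabla u)\) within distance \(1/C_R\) of the values taken by the solution, and that there they are bounded, and \(\alpha\)-H\"older in \(y\), with constant \(C_R\). Suppose also that \(|\mathsf a^0-I|\le c_d\) along the solution. Then on \(\{|t-T|\le t_0\}\times B_R\), each \(\partial_t^ku\) is bounded in \(C^2\) with respect to \(y\), and
\[
 |\partial_t^ku|\le C'\,(C_d/R^2)^k(k!)^2,\qquad k\ge0 .
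\]
These bounds depend only on \(d,\alpha,R,t_0\) and \(C_R\), and the \(C^2\) bound also on \(k\).
\end{lemma}

\begin{proof}
We allow \(C_R\) to increase from line to line, with the same dependence as \(C'\). Put \(u_k=\partial_t^ku\). Apply the interior Schauder estimates to difference quotients in time. By induction, each \(u_k\) is bounded in \(C^{2+\alpha,1+\alpha/2}\) on compact subsets. Differentiating \eqref{eq:quasi} gives
\[
 \partial_tu_k-\mathsf a^0:D^2u_k=\mathsf b^0\cdot\nabla u_k+\mathsf c^0u_k+\mathcal R_k,\qquad |\mathsf b^0|+|\mathsf c^0|\le C_R .
\]
Here \(\mathcal R_k\) collects the terms of Fa\`a di Bruno's formula with at least two differentiated factors.

Let \(Q_\sigma=\{|t-T|<(2-\sigma)t_0\}\times B_{(2-\sigma)R}\) for \(0<\sigma\le1\). Let \(\norm v_\sigma\) be the norm of \(L^{d+3}(Q_\sigma)\), and put
\[
 |v|_\sigma=\norm{v_t}_\sigma+\norm{D^2v}_\sigma+\norm{\nabla v}_\sigma+\norm v_\sigma .
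\]
The parabolic Sobolev embedding gives \(\sup_{Q_\sigma}(|v|+|\nabla v|)\le C_R|v|_\sigma\). Equation \eqref{eq:quasi} is affine in \(D^2u\), so each term of \(\mathcal R_k\) contains at most one factor \(D^2u_j\) with \(j\ge1\). Cauchy's estimates therefore give
\begin{equation}\label{eq:faa}
 \frac{\norm{\mathcal R_k}_\sigma}{k!}\le\sum_{n\ge2}C_R^n\sum_{\substack{k_1+\dots+k_n=k\\k_i\ge1}}\ \prod_{i=1}^n\frac{|u_{k_i}|_\sigma}{k_i!} .
\end{equation}

For compactly supported \(v\), the \(L^{d+3}\)-norms of \(v_t\) and \(D^2v\) are at most \(C_d\) times that of \((\partial_t-\Delta)v\) \citep{LSU}. If \(c_d\) is small, the same holds with \(\mathsf a^0:D^2\) in place of \(\Delta\). Let \(k\ge2\) and \(\sigma'=\sigma(1-1/k)\). Apply this estimate to \(u_k\) multiplied by a cutoff between \(Q_\sigma\) and \(Q_{\sigma'}\). We obtain
\[
 |u_k|_\sigma\le C_d\norm{\mathcal R_k}_{\sigma'}+\Big(\frac{C_dk}{\sigma R}+C_R\Big)\norm{\nabla u_k}_{\sigma'}
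 +\Big(\frac{C_dk^2}{\sigma^2R^2}+\frac{C_Rk}{\sigma}\Big)\norm{u_k}_{\sigma'} .
\]
On a ball of radius at least \(R\), we have \(\norm{\nabla v}\le\epsilon\norm{D^2v}+C_d(\epsilon^{-1}+R^{-1})\norm v\) for every \(\epsilon>0\). Moreover, \(\norm{u_k}_{\sigma'}\le|u_{k-1}|_{\sigma'}\). Hence
\begin{equation}\label{eq:int}
 |u_k|_\sigma\le C_d\norm{\mathcal R_k}_{\sigma'}+\tfrac1{32}|u_k|_{\sigma'}+\sigma^{-2}\big(C_dk^2R^{-2}+C_Rk\big)|u_{k-1}|_{\sigma'} .
\end{equation}

Put \(m_k=\sup_\sigma\sigma^{2k}|u_k|_\sigma/k!\), which is finite. Since \((\sigma/\sigma')^{2k}\le16\), inequalities \eqref{eq:faa} and \eqref{eq:int} give, with \(\eta_0=C_d/R^2\),
\begin{equation}\label{eq:rec}
 m_k\le(\eta_0k+C_R)\,m_{k-1}+\sum_{n\ge2}C_R^n\sum_{k_1+\dots+k_n=k}m_{k_1}\cdots m_{k_n}.
\end{equation}
Let \(M_1\) be a uniform bound for \(m_1\). Put \(\Lambda_0=1\) and \(\Lambda_k=\prod_{j=1}^k(16\eta_0j+\Lambda)\). We claim that, for a large constant \(\Lambda\),
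\[
 m_k\le M_1\Lambda_{k-1}/k^2\qquad\text{for all }k\ge1 .
\]
Assume this for the indices below \(k\). If \(\Lambda\ge8C_R\), the first term of \eqref{eq:rec} is at most \(M_1\Lambda_{k-1}/(2k^2)\). For the second term, use
\[
 \prod_i\Lambda_{k_i-1}\le\Lambda_{k-n}\le\Lambda^{1-n}\Lambda_{k-1},\qquad
 \sum_{k_1+\dots+k_n=k}\ \prod_ik_i^{-2}\le8^{n-1}k^{-2}.
\]
They bound it by
\[
 M_1\Lambda_{k-1}k^{-2}\,C_R\sum_{n\ge2}(8C_RM_1/\Lambda)^{n-1},
\]
which is at most \(M_1\Lambda_{k-1}/(2k^2)\) for large \(\Lambda\). This proves the claim. Since \(\Lambda_{k-1}\le C'(32\eta_0)^kk!\), the lemma follows by taking \(\sigma=1\).
\end{proof}

The second lemma is a Carleman estimate on time windows of length of order \(1/s\). In a chart, let \(\phi(r)=e^{-\lambda_0r}\), \(L\ge1\), \(\delta=L/s\), and
\begin{equation}\label{eq:Theta}
 \Theta(t,y)=s\,\phi(\psi(y))-\frac{\mu_0}{L}\,s^3(t-T)^2 .
\end{equation}

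\begin{lemma}\label{lem:carleman}
There are constants \(\lambda_0,\mu_0,s_0,C>0\), independent of \(L\), such that the following holds for \(s\ge s_0\). Let \(v,F_{ij},F_i,F_0\in L^2\) vanish outside \(\{|t-T|\le3\delta/4\}\times\Omega(J')\), and let
\[
 (\partial_t-\Delta)v=\partial_{ij}F_{ij}+\partial_iF_i+F_0 .
\]
Then, in \(L^2\)-norms,
\[
 \norm{e^\Theta v}\le C\Big(s^{1/2}\sum_{i,j}\norm{e^\Theta F_{ij}}+s^{-1/2}\sum_i\norm{e^\Theta F_i}+s^{-3/2}\norm{e^\Theta F_0}\Big).
\]
\end{lemma}

\begin{proof}
Let \(Q=\{|t-T|<\delta\}\times\cO\). On \(Q\) we have \(|\Theta_t|\le2\mu_0s^2\) and \(|\Theta_{tt}|\le2\mu_0s^3\). We first prove that
\begin{equation}\label{eq:carl0}
 s^{3/2}\norm{e^\Theta z}\le C\norm{e^\Theta(\partial_t-\Delta)z}\qquad\text{for }z\in C_c^\infty(Q).
\end{equation}
Write \(\Phi=\phi(\psi)\) and \(\Lambda=\lambda_0^2\Phi|\nabla\psi|^2\). Then
\[
 D^2\Phi=\lambda_0^2\Phi\,\nabla\psi\otimes\nabla\psi+O(\lambda_0\Phi).
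\]
Since \(\psi\) is bounded in \(C^{2+\alpha}\), mollification gives a function \(\gamma_0(y)\) with \(|\gamma_0-\Delta\Phi-\Lambda|\le\lambda_0\Phi\), whose \(C^1\)-norm is bounded in terms of \(\lambda_0\).

Put \(Z=e^\Theta z\) and \(\mathcal Q=|\nabla\Theta|^2+\Theta_t\). Then
\[
 e^\Theta(\partial_t-\Delta)z=S_1+S_2+s(\Delta\Phi-\gamma_0)Z,
\]
where
\[
 S_1=-\Delta Z-\mathcal QZ,\qquad S_2=Z_t+2\nabla\Theta\cdot\nabla Z+s\gamma_0Z .
\]
Integration by parts gives
\begin{align*}
 \langle S_1,S_2\rangle={}&s\int\Big\{2D^2\Phi(\nabla Z,\nabla Z)+(\gamma_0-\Delta\Phi)|\nabla Z|^2+Z\,\nabla\gamma_0\cdot\nabla Z\Big\}\\
 &+\int\Big\{2s^3D^2\Phi(\nabla\Phi,\nabla\Phi)-s(\gamma_0-\Delta\Phi)\mathcal Q+\tfrac12\Theta_{tt}\Big\}Z^2 .
\end{align*}
The first two terms in the first line sum to at least \((\Lambda-C\lambda_0\Phi)|\nabla Z|^2\). The bracket in the second line is at least
\[
 s^3|\nabla\Phi|^2(\Lambda-C\lambda_0\Phi)-C(\lambda_0)\mu_0s^3 .
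\]
By (C1), \(\Lambda\ge c\lambda_0^2\Phi\). Choose \(\lambda_0\) large, then \(\mu_0\) small, and then \(s_0\) large. This gives \(\langle S_1,S_2\rangle\ge cs^3\norm Z^2\). Since \(\norm{S_1+S_2}^2\ge2\langle S_1,S_2\rangle\) and the remaining term is \(O(s)Z\), we obtain \eqref{eq:carl0}.

Now let \(g\in L^2(Q)\). By \eqref{eq:carl0}, the functional \((\partial_t-\Delta)z\mapsto\langle z,e^\Theta g\rangle\) is bounded in the weighted \(L^2\)-norm. The Riesz representation theorem gives \(z^*\) with
\[
 (-\partial_t-\Delta)z^*=e^\Theta g\ \text{ in }Q,\qquad \norm{e^{-\Theta}z^*}\le Cs^{-3/2}\norm g .
\]
On a cylinder of radius \(s^{-1}\) and height \(s^{-2}\), the weight \(\Theta\) oscillates by at most a constant. Apply the interior \(L^2\)-estimate for the heat equation on such cylinders, and sum over a covering with bounded overlap. By (C2), we get on a neighbourhood of \(\{|t-T|\le3\delta/4\}\times\Omega(J')\)
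\[
 \norm{e^{-\Theta}D^2z^*}+s\norm{e^{-\Theta}\nabla z^*}\le C\big(\norm g+s^2\norm{e^{-\Theta}z^*}\big)\le Cs^{1/2}\norm g .
\]
The derivative \(z^*_t\) is also locally square integrable, so \(z^*\) may be used as a test function. Thus
\[
 \langle e^\Theta v,g\rangle=\langle F_{ij},\partial_{ij}z^*\rangle-\langle F_i,\partial_iz^*\rangle+\langle F_0,z^*\rangle .
\]
Taking the supremum over \(\norm g\le1\) finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Amorino et~al.(2025)]{ABPPZ} C.~Amorino, D.~Belomestny, V.~Pilipauskait\.e, M.~Podolskij and S.-Y.~Zhou. Polynomial rates via deconvolution for nonparametric estimation in McKean--Vlasov SDEs. \emph{Probab. Theory Related Fields} 193, 539--584, 2025.

\bibitem[Aronson(1968)]{Aronson} D.~G.~Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22, 607--694, 1968.

\bibitem[Barbu and R\"ockner(2024)]{BR} V.~Barbu and M.~R\"ockner. \emph{Nonlinear Fokker--Planck Flows and their Probabilistic Counterparts}. Springer, 2024.

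\bibitem[Belomestny and Morozova(2026a)]{BM} D.~Belomestny and E.~Morozova. Nonparametric inference for density-dependent McKean--Vlasov diffusions. arXiv:2609.01166, 2026.

\bibitem[Belomestny and Morozova(2026b)]{BMou} D.~Belomestny and E.~Morozova. Ergodic properties of non-linear density-dependent perturbations of the Ornstein--Uhlenbeck process. arXiv:2606.18877, 2026.

\bibitem[Belomestny et~al.(2023)]{BPP} D.~Belomestny, V.~Pilipauskait\.e and M.~Podolskij. Semiparametric estimation of McKean--Vlasov SDEs. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59, 79--96, 2023.

\bibitem[Bukhgeim and Klibanov(1981)]{BK} A.~L.~Bukhgeim and M.~V.~Klibanov. Global uniqueness of a class of multidimensional inverse problems. \emph{Soviet Math. Dokl.} 24, 244--247, 1981.

\bibitem[Choulli and Yamamoto(2008)]{CY} M.~Choulli and M.~Yamamoto. Uniqueness and stability in determining the heat radiative coefficient, the initial temperature and a boundary coefficient in a parabolic equation. \emph{Nonlinear Anal.} 69, 3983--3998, 2008.

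\bibitem[Della Maestra and Hoffmann(2022)]{DMH} L.~Della Maestra and M.~Hoffmann. Nonparametric estimation for interacting particle systems: McKean--Vlasov models. \emph{Probab. Theory Related Fields} 182, 551--613, 2022.

\bibitem[Efendiev et~al.(2000)]{EMZ} M.~Efendiev, A.~Miranville and S.~Zelik. Exponential attractors for a nonlinear reaction-diffusion system in \(\R^3\). \emph{C. R. Acad. Sci. Paris S\'er. I} 330, 713--718, 2000.

\bibitem[Fursikov and Imanuvilov(1996)]{FI} A.~V.~Fursikov and O.~Yu.~Imanuvilov. \emph{Controllability of Evolution Equations}. Seoul National University, 1996.

\bibitem[Gomes et~al.(2019)]{GSW} S.~N.~Gomes, A.~M.~Stuart and M.-T.~Wolfram. Parameter estimation for macroscopic pedestrian dynamics models from microscopic data. \emph{SIAM J. Appl. Math.} 79, 1475--1500, 2019.

\bibitem[Holden et~al.(2014)]{HPR} H.~Holden, F.~S.~Priuli and N.~H.~Risebro. On an inverse problem for scalar conservation laws. \emph{Inverse Problems} 30, 035015, 2014.

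\bibitem[Imanuvilov and Yamamoto(1998)]{IY98} O.~Yu.~Imanuvilov and M.~Yamamoto. Lipschitz stability in inverse parabolic problems by the Carleman estimate. \emph{Inverse Problems} 14, 1229--1245, 1998.

\bibitem[Imanuvilov and Yamamoto(2003)]{IY03} O.~Yu.~Imanuvilov and M.~Yamamoto. Carleman inequalities for parabolic equations in Sobolev spaces of negative order and exact controllability for semilinear parabolic equations. \emph{Publ. Res. Inst. Math. Sci.} 39, 227--274, 2003.

\bibitem[Imanuvilov and Yamamoto(2022)]{IY22} O.~Yu.~Imanuvilov and M.~Yamamoto. Inverse parabolic problems by Carleman estimates with data taken initial or final time moment of observation. arXiv:2211.11930, 2022.

\bibitem[Isakov(1991)]{Isakov} V.~Isakov. Inverse parabolic problems with the final overdetermination. \emph{Comm. Pure Appl. Math.} 44, 185--209, 1991.

\bibitem[Kaltenbacher and Rundell(2021)]{KR} B.~Kaltenbacher and W.~Rundell. On uniqueness and reconstruction of a nonlinear diffusion term in a parabolic equation. arXiv:2101.06696, 2021.

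\bibitem[Kinderlehrer and Nirenberg(1978)]{KN} D.~Kinderlehrer and L.~Nirenberg. Analyticity at the boundary of solutions of nonlinear second-order parabolic equations. \emph{Comm. Pure Appl. Math.} 31, 283--338, 1978.

\bibitem[Klibanov(2013)]{Klibanov} M.~V.~Klibanov. Carleman estimates for global uniqueness, stability and numerical methods for coefficient inverse problems. \emph{J. Inverse Ill-Posed Probl.} 21, 477--560, 2013. arXiv:1210.1780.

\bibitem[Kolmogorov and Tikhomirov(1961)]{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov. \(\ve\)-entropy and \(\ve\)-capacity of sets in functional spaces. \emph{Amer. Math. Soc. Transl. (2)} 17, 277--364, 1961.

\bibitem[Ladyzhenskaya et~al.(1968)]{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem[Lin and Lin(2026)]{LL} C.-L.~Lin and Y.-H.~Lin. Global recovery of a scalar diffusivity from a single final state. arXiv:2610.32063, 2026.

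\bibitem[Nadirashvili(2013)]{Nad} N.~Nadirashvili. On stationary solutions of two-dimensional Euler equation. \emph{Arch. Ration. Mech. Anal.} 209, 729--745, 2013.

\bibitem[Nickl et~al.(2025)]{NPR} R.~Nickl, G.~A.~Pavliotis and K.~Ray. Bayesian nonparametric inference in McKean--Vlasov models. \emph{Ann. Statist.} 53, 170--193, 2025.

\bibitem[Tsybakov(2009)]{Tsybakov} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}
\end{document}
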